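\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{remark}{Remark}

\renewcommand{\epsilon}{\varepsilon}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\s}{\mathfrak{s}}

\begin{document}
\title[The Kawamura--Lobb bounds by a substitution]{The Kawamura--Lobb bounds for Rasmussen's invariant by a substitution}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kawamura and Lobb bounded Rasmussen's invariant $s(K)$ in terms of the Seifert graph of a diagram of $K$. We prove their bounds by making one substitution of variables in Lee's complex and reading off the degree of a polynomial. The proof uses only the definition of $s$ and its change of sign under mirroring. We also treat links.
\end{abstract}

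\maketitle

\section{Statement of results}

\subsection{Introduction}

Rasmussen \cite{R} extracted from Lee's filtered chain complex \cite{Lee} a concordance invariant $s(K)\in 2\Z$ of knots, satisfying
\[ |s(K)|\leq 2g^*(K), \]
where $g^*$ is the smooth slice genus. Lobb \cite{Lo} and, independently, Kawamura \cite{K} found bounds on $s(K)$ that can be read from any diagram of $K$. The purpose of this note is to give a shorter proof of them.

Lobb's proof projects Lee's complex onto the oriented resolution. It writes the cokernel of the projected differential as a tensor product of Lee homology groups of negative links, and matches Lee's generator with a product of the generators of those links. Each factor is then estimated using \cite[Lemma 3.5]{R}.

A second approach compares $K$ with a positive link by a cobordism; see Kawamura \cite{K}, Lewark \cite{Lew}, and Cavallo and Collari \cite{CC}. It has the merit of applying to all slice-torus invariants. To apply it to $s$, one must first know the cobordism inequality for $s$ and the value of $s$ in the positive case. More recently, Banerjee, Chakraborty and Das \cite{BCD} recovered the lower bound from a spanning tree model of Lee's complex.

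We keep Lobb's idea of projecting onto the oriented resolution, and replace the remainder of his argument by a substitution. Each Seifert circle carries a variable, and we identify, up to sign, the variables of circles that meet at a negative crossing. This kills all boundaries and sends Lee's cycle to a polynomial of full degree, which gives the upper bound. No auxiliary link, cobordism, or previously computed value of $s$ enters the proof.

\subsection{Results}

Let $D$ be an oriented diagram with writhe $w$. Its oriented resolution $O(D)$ consists of $n$ circles, which we number $1,\ldots,n$. The following definitions are those of \cite{Lo}.

\begin{definition}
The Seifert graph $T(D)$ has nodes $1,\ldots,n$ and, for each crossing, an edge joining the two circles that meet there. The subgraphs $T^+(D)$ and $T^-(D)$ have all $n$ nodes, but only the edges of the positive and of the negative crossings respectively. Writing $c_\pm$ for the number of components of $T^\pm(D)$, we set
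\[ U(D)=w+n-2c_-+1,\qquad \Delta(D)=n-c_--c_++1. \]
\end{definition}

We shall prove Theorems 1.2 and 1.10 of \cite{Lo}:

\begin{theorem}\label{upper}
If $D$ is a diagram of a knot $K$, then $s(K)\leq U(D)$.
\end{theorem}

\begin{theorem}\label{both}
If $D$ is a diagram of a knot $K$, then
\[ U(D)-2\Delta(D)\leq s(K)\leq U(D). \]
In particular, $s(K)=U(D)$ whenever $\Delta(D)=0$.
\end{theorem}

Abe \cite{A1} showed that $\Delta(D)=0$ exactly when $D$ is homogeneous, a class which includes the positive, negative and alternating diagrams. For an arbitrary diagram, Theorem \ref{both} and Rasmussen's genus bound give:

\begin{corollary}
$2g^*(K)\geq w-n+2c_+-1$.
\end{corollary}

Both theorems are proved in Section \ref{proofs}. Section \ref{links}, on which they do not depend, extends them to links.

\section{Proof of main results}\label{proofs}

We first recall the definitions from \cite{Lee,R}. Lee's complex $(C^*(D),\partial)$ is built on the cube of resolutions of $D$ by assigning to each circle the algebra $\C[x]/(x^2-1)$, with basis $v_+=1$ and $v_-=x$. The summand of $C^0(D)$ belonging to $O(D)$ is therefore
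\[ R=\C[x_1,\ldots,x_n]/(x_1^2-1,\ldots,x_n^2-1). \]
Its standard basis consists of the squarefree monomials, and such a monomial of degree $d$ has quantum grading $w+n-2d$.

For a nonzero chain $z$, let $q(z)$ be the least quantum grading of a basis element occurring in $z$. For a nonzero homology class, let $q$ be the maximum of $q(z)$ over its representatives $z$. We use two facts from \cite[Section 3]{R}, the first of which is one form of the definition of $s$:
\begin{align}
s(K)&=1+\min\{\,q(\xi): 0\neq\xi\in H^*(D)\,\},\label{def}\\
s(\overline K)&=-s(K),\quad\text{where $\overline K$ is the mirror image of $K$.}\label{mirror}
\end{align}

Colour the regions of the complement of $O(D)$ alternately black and white, with the unbounded region white. Put $\epsilon_i=1$ if circle $i$ has black on its left, and $\epsilon_i=-1$ otherwise. At a smoothed crossing, the region between the two arcs is to the left of one and to the right of the other. Hence
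\begin{equation}\label{signs}
\epsilon_i=-\epsilon_j\quad\text{for every edge $ij$ of $T(D)$.}
\end{equation}

In particular, each crossing joins two distinct circles $i$ and $j$. Up to sign, the components of $\partial$ that leave or enter $R$ are as follows.
\begin{itemize}
\item Each positive crossing gives a merge map leaving $R$, which sets $x_i=x_j=x$.
\item Each negative crossing gives a split map entering $R$, which acts on the circle being split by
\[ 1\mapsto x_i+x_j,\qquad x\mapsto x_ix_j+1=x_i(x_i+x_j). \]
Its image thus consists of multiples of $x_i+x_j$.
\end{itemize}

\begin{proof}[Proof of Theorem \ref{upper}]
Consider Lee's element
\[ \s=\prod_{i=1}^n(1+\epsilon_ix_i)\in R. \]
It is a cycle, since by \eqref{signs} every merge produces a factor $(1+x)(1-x)=0$.

Write $c=c_-$, and let $a(i)\in\{1,\ldots,c\}$ be the component of $T^-(D)$ containing node $i$. Define an algebra homomorphism
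\[ \rho:R\to\C[y_1,\ldots,y_c]/(y_1^2-1,\ldots,y_c^2-1),\qquad x_i\mapsto\epsilon_i\,y_{a(i)}, \]
and extend it linearly by zero on the other summands of $C^0(D)$. For a negative edge $ij$ we have $a(i)=a(j)$ and $\epsilon_i=-\epsilon_j$, so $\rho(x_i+x_j)=0$. Thus $\rho$ vanishes on boundaries, and every $z\in C^0(D)$ homologous to $\s$ satisfies
\[ \rho(z)=\rho(\s)=\prod_{i=1}^n(1+y_{a(i)})=2^{n-c}(1+y_1)\cdots(1+y_c). \]
The monomial $y_1\cdots y_c$ occurs on the right. Since $\rho$ cannot raise the degree of a monomial, $z$ contains a monomial of $R$ of degree at least $c$. So every such $z$ is nonzero and has $q(z)\leq w+n-2c$. In other words,
\begin{equation}\label{key}
[\s]\neq0\quad\text{and}\quad q([\s])\leq w+n-2c_-=U(D)-1.
\end{equation}
By \eqref{def}, $s(K)\leq U(D)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{both}]
As in \cite{Lo}, apply Theorem \ref{upper} to the mirror diagram $\overline D$. Mirroring preserves $n$, negates $w$, and exchanges $c_+$ with $c_-$. So \eqref{mirror} gives
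\[ s(K)=-s(\overline K)\geq-U(\overline D)=w-n+2c_+-1=U(D)-2\Delta(D).\qedhere \]
\end{proof}

\section{Generalizations to links}\label{links}

Beliakova and Wehrli \cite{BW} extended $s$ to oriented links $L$. In terms of Lee's generator $\s_o=\pm\s$, their invariant is
\begin{equation}\label{linkdef}
s(L)=q([\s])+1;
\end{equation}
see for instance \cite{N} for this form of the definition. Equation \eqref{mirror} fails for links, so we obtain the lower bound from an explicit representative of $[\s]$ instead. The search for such representatives was proposed by Abe \cite{A1,A2}, and related cycles appear in \cite{BCD}.

\begin{theorem}\label{linkthm}
Let $D$ be a diagram of an oriented link $L$, and let $k$ be the number of components of $T(D)$. Then
\[ w-n+2c_+-2k+1\leq s(L)\leq U(D). \]
\end{theorem}

If $L$ has $r$ components then $k\leq r$, so this includes the bound $s(L)\geq w-n+2c_+-2r+1$ of \cite[Section 3]{Lo}. For diagrams in which $k$ is the number of split components of $L$, the lower bound is found in \cite{K,CC}.

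\begin{proof}
The proof of \eqref{key} applies to any link diagram, and with \eqref{linkdef} it gives the upper bound.

For the lower bound, choose a set $B$ consisting of one node from each component of $T(D)$. Choose also a spanning tree in each component of $T^+(D)$, and let $F$ be the set of the $n-c_+$ edges of these trees, each with its ends ordered arbitrarily. Put
\[ f=\prod_{i\in B}(1+\epsilon_ix_i)\prod_{ij\in F}(x_i-x_j)\in R. \]
This has degree at most $k+n-c_+$. It is therefore enough to show that $f$ is a nonzero multiple of $\s$ plus a boundary, for then
\[ q([\s])\geq q(f)\geq w+n-2(k+n-c_+)=w-n+2c_+-2k. \]

Regard $R$ as the algebra of functions on $\{\pm1\}^n$. Then
\[ f=2^{-n}\sum_{\eta\in\{\pm1\}^n}f(\eta)\,e_\eta,\qquad\text{where } e_\eta=\prod_{i=1}^n(1+\eta_ix_i). \]
Here $e_\epsilon=\s$, and $f(\epsilon)\neq0$ by \eqref{signs}. We show that $e_\eta$ is a boundary whenever $\eta\neq\epsilon$ and $f(\eta)\neq0$.

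For such an $\eta$, the function $i\mapsto\epsilon_i\eta_i$ equals $1$ on $B$. It is constant along the edges of $F$, and hence on each component of $T^+(D)$. By \eqref{signs}, $\eta$ takes opposite values at the ends of every positive edge. The function is not identically $1$, so it changes sign along some edge $ij$ of $T(D)$. This edge must be negative, and $\eta_i=\eta_j$.

Change the smoothing of $O(D)$ at that crossing, fusing circles $i$ and $j$. Label the fused circle $1+\eta_ix$ and every other circle $m$ by $1+\eta_mx$. This defines a chain $b\in C^{-1}(D)$, and $\partial b$ has one term for each positive crossing and one for the chosen crossing. At a positive crossing the two arcs have labels $1+x$ and $1-x$, so they lie on different circles and the merge gives zero. At the chosen crossing the split sends
\[ 1+\eta_ix\ \mapsto\ x_i+x_j+\eta_i(x_ix_j+1)=\eta_i(1+\eta_ix_i)(1+\eta_jx_j). \]
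Hence $\partial b=\pm e_\eta$, as required.
\end{proof}

\begin{remark}
For a knot, $k=1$, and Theorem \ref{linkthm} recovers Theorem \ref{both} without using \eqref{mirror}.
\end{remark}

\end{document}
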